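\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=false]{hyperref}

\title{On the axiomatisability of the dual of quantale-enriched compact Hausdorff spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\op}{\mathrm{op}}
\newcommand{\KV}{\mathsf{KH}_V}
\newcommand{\KVop}{\mathsf{KH}_V^{\op}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\begin{document}

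\begin{abstract}
We determine all unital quantales $V$ for which separated $V$-enriched compact Hausdorff spaces are dually equivalent to a variety of possibly infinitary algebras. This happens exactly when the order dual of $V$ is a continuous lattice, the multiplication is continuous in the associated Lawson topology, and every non-zero von Neumann regular element lies above the unit. We give a similar criterion for quasi-varieties and, in both cases, the sharp bound on the arities. The known theorems on compact ordered spaces and on metric compact Hausdorff spaces are two instances.
\end{abstract}

\maketitle

Duskin observed in 1969 that the opposite of the category of compact Hausdorff spaces is monadic over sets, and is thus a variety of infinitary algebras \cite[5.15.3]{Duskin}. The corresponding statement for Nachbin's compact ordered spaces came half a century later. Hofmann, Neves and Nora \cite{HNN} proved that their dual is an $\aleph_1$-ary quasi-variety, and Abbadini \cite{Abb} that it is a variety. Abbadini and Reggio \cite{AR} then found a direct proof, based on an analysis of equivalence co-relations, and showed that the bound $\aleph_1$ cannot be lowered.

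Following Lawvere \cite{Lawvere}, orders and metrics are both categories enriched in a quantale $V$, namely in $\{0,1\}$ and in $[0,\infty]$ respectively. Tholen \cite{Tholen} and Hofmann and Reis \cite{HR} combined such structures with compact Hausdorff topologies. Abbadini and Hofmann proved that the dual of separated metric compact Hausdorff spaces is exact \cite{AH25} and, very recently, that it is an $\aleph_1$-ary variety \cite{AH26}. The latter result rests on an extension theorem of Matou\v{s}kov\'a \cite{Mat} for real-valued Lipschitz functions (see also \cite{BY}). To our knowledge, it is the strongest result of this kind to date. It leaves untouched the other standard examples, such as ultrametric and probabilistic metric spaces, and one is led to ask for which quantales the dual is a variety.

In this paper we answer this question for all unital quantales. We do not assume commutativity, distributivity, or that the unit is the top element. Theorem~\ref{t:main} characterises, by conditions on $V$ alone, when the dual is a quasi-variety and when it is a variety, and Theorem~\ref{t:arity} gives the optimal arity. For instance, among left-continuous t-norms one obtains a quasi-variety exactly for the continuous ones, and a variety exactly for the continuous Archimedean ones. Thus ultrametric compact Hausdorff spaces are dual to a quasi-variety but not to a variety. Probabilistic metric compact Hausdorff spaces over a continuous Archimedean t-norm are dual to a variety. Every infinite successor cardinal occurs as the sharp bound on the arities for some $V$.

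The overall strategy is that of \cite{AR,AH25}, and starts from the categorical description of varieties recalled in Section~\ref{s:varieties}. Section~\ref{s:spaces} introduces the spaces, states the main results and applies them to examples. Section~\ref{s:injectives} contains the main new ingredient, a characterisation of the quantales for which there are enough injective spaces. These are built from characters of $V$, and their injectivity is reduced to Nachbin's extension theorem. Section~\ref{s:corelations} deals with regular monomorphisms and equivalence co-relations, and Section~\ref{s:proof} completes the proof of Theorem~\ref{t:main}. The arities are computed in Section~\ref{s:epilogue}.

\begin{notation}
The least and greatest elements of a complete lattice are $\bot$ and $\top$. Codirected sets are non-empty. For an ultrafilter $p$ on a set $I$ and a family $(v_i)_{i\in I}$ in a complete lattice, we put $\limsup_p v_i=\bigwedge_{S\in p}\bigvee_{i\in S}v_i$. In a topological space, $x_i\to_p x$ denotes convergence along $p$. We write $w(X)$ for the least \emph{infinite} cardinal bounding the size of some base of the space $X$.
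\end{notation}

\section{Varieties and their generators}\label{s:varieties}

Function symbols may have infinite arity. By a \emph{quasi-variety} we mean any SP-class, i.e.\ a class of algebras closed under isomorphisms, subalgebras and products. A \emph{variety} is moreover closed under homomorphic images. If the signature is a proper class, we require that free algebras exist. For an infinite regular cardinal $\lambda$, a (quasi-)variety is \emph{$\lambda$-ary} if all its function symbols have arity less than $\lambda$. So $\aleph_0$-ary means finitary.

An object $G$ of a category is a \emph{regular generator} if its copowers exist and the canonical morphism $\sum_{\hom(G,A)}G\to A$ is a regular epimorphism for each $A$. It is \emph{regular projective} if $\hom(G,-)$ sends regular epimorphisms to surjections. An internal equivalence relation is \emph{effective} if it is the kernel pair of its coequaliser. We use the following classical result; see \cite[Theorem~4.4.5]{Borceux}, and \cite[Theorem~1]{AR} with the references given there.

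\begin{theorem}\label{t:classical}
The following statements hold.
\begin{enumerate}
\item In a quasi-variety, the regular epimorphisms are the surjective homomorphisms, and the free algebra on one generator is a regular projective regular generator. In a variety, all equivalence relations are effective.
\item Let $\C$ be a locally small, complete and cocomplete category in which regular epimorphisms are stable under pullbacks. If $\C$ has a regular projective regular generator $G$, then it is equivalent to a quasi-variety, and to a variety if all its equivalence relations are effective. This (quasi-)variety can be taken $\lambda$-ary provided every morphism $G\to\sum_I G$ factors through $\sum_J G\to\sum_I G$ for some $J\subseteq I$ with $|J|<\lambda$.
\end{enumerate}
\end{theorem}

\section{Compact \texorpdfstring{$V$}{V}-spaces and their dual}\label{s:spaces}

Throughout, $V$ is a \emph{quantale}: a complete lattice with a monoid structure, written multiplicatively with unit $1$, which distributes over arbitrary joins on both sides. We exclude the one-element quantale, so that $1\neq\bot$. The quantale is \emph{integral} if $1=\top$.

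A function $f$ from a topological space to $V$ is \emph{upper semicontinuous} (\emph{u.s.c.}) if, for every point $x$,
\[
f(x)=\bigwedge\Big\{\bigvee f[U]\ \Big|\ U\text{ is a neighbourhood of }x\Big\}.
\]
Such functions are closed under pointwise meets and under precomposition with continuous maps. A function which is u.s.c.\ on each of finitely many disjoint closed sets, and equals $\bot$ elsewhere, is u.s.c. Further, if $f$ is u.s.c.\ then
\begin{equation}\label{e:usc}
x_i\to_p x\ \text{ and }\ v_i\leq f(x_i)\text{ for all }i\quad\Longrightarrow\quad \limsup\nolimits_p v_i\leq f(x).
\end{equation}
In particular, the sets $\{x\mid v\leq f(x)\}$ are closed.

\begin{definition}
A \emph{compact $V$-space} is a compact Hausdorff space $X$ with a u.s.c.\ function $a\colon X\times X\to V$ such that
\[
1\leq a(x,x),\qquad a(x,y)\,a(y,z)\leq a(x,z),
\]
and which is \emph{separated}: $1\leq a(x,y)\wedge a(y,x)$ implies $x=y$. A \emph{morphism} is a continuous map $f$ satisfying $a(x,y)\leq a(f(x),f(y))$ for all $x,y$. It is an \emph{embedding} if equality always holds. The resulting category is denoted by $\KV$.
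\end{definition}

This is the separated version of the notion studied in \cite{Tholen,HR}, formulated for an arbitrary quantale. For $V=\{0,1\}$ we get compact ordered spaces. For $V=([0,\infty],\geq,+)$ we get the separated metric compact Hausdorff spaces of \cite{AH25,AH26}.

By separation, an embedding is an isomorphism onto a closed subspace with the restricted structure. The category $\KV$ is complete: products are topological products with $a(x,y)=\bigwedge_j a(x_j,y_j)$, and equalisers are closed subspaces. Hence regular monomorphisms are embeddings. We call $G$ \emph{injective} if morphisms into $G$ extend along all embeddings. Products of injective objects are injective.

To state our results we need some facts on continuous lattices, which we read upside down. Write $v\prec u$ if every codirected set $C\subseteq V$ with $\bigwedge C\leq v$ has an element below $u$. We say that $V$ is \emph{dually continuous} if $v=\bigwedge\{u\mid v\prec u\}$ for all $v$, that is, if $V^\op$ is a continuous lattice. In this case we always equip $V$ with the Lawson topology of $V^\op$. The following facts can be found in \cite[Sections I-1, II-1, III-1 to III-3 and IV-3]{GHK}.
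\begin{enumerate}
\item[(L1)] The space $V$ is compact Hausdorff, its order is closed and $\vee$ is continuous. We have $v_i\to_p\limsup_p v_i$ for every ultrafilter $p$, and decreasing nets converge to their meets.
\item[(L2)] The set $\{v\mid v\prec u\}$ is an open down-set, all of whose elements are below $u$. If $v\prec u$, then $v\prec s\prec u$ for some $s$.
\item[(L3)] Call \emph{character} a continuous map $\chi\colon V\to[0,1]$ preserving all joins. If $u\nleq v$, then $\chi(u)>\chi(v)$ for some character $\chi$.
\end{enumerate}

Consider the following conditions on $V$.
\begin{enumerate}
\item[(C)] $V$ is dually continuous, and the multiplication $V\times V\to V$ is continuous.
\item[(Q)] If $e=u_1v_1\vee u_2v_2$ satisfies $1\leq e$, and $eu_i\leq u_i$ and $v_ie\leq v_i$ for $i=1,2$, then $1\leq u_i\wedge v_i$ for some $i$.
\item[(R)] If $u=uvu$ and $u\neq\bot$, then $1\leq u$.
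\end{enumerate}
Condition (R) says that the non-zero von Neumann regular elements lie above the unit. Our main results are the next two theorems.

\begin{theorem}\label{t:main}
For every quantale $V$, the following statements hold:
\begin{enumerate}
\item $\KVop$ is equivalent to a quasi-variety if and only if $V$ satisfies {\rm(C)} and {\rm(Q)};
\item $\KVop$ is equivalent to a variety if and only if $V$ satisfies {\rm(C)} and {\rm(R)}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:arity}
Suppose that $\KVop$ is equivalent to a (quasi-)variety, and let $\lambda$ be an infinite regular cardinal. Then $\KVop$ is equivalent to a $\lambda$-ary (quasi-)variety if and only if $\lambda>w(V)$.
\end{theorem}

Theorem~\ref{t:main} is proved in Sections~\ref{s:injectives}--\ref{s:proof}, and Theorem~\ref{t:arity} in Section~\ref{s:epilogue}. For the quantales commonly used, the three conditions simplify.

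\begin{corollary}\label{c:integral}
Let $V$ be integral and completely distributive. Then $\KVop$ is equivalent to a quasi-variety if and only if the multiplication preserves codirected meets in each variable and $1$ is join-irreducible. It is equivalent to a variety if and only if the multiplication preserves codirected meets in each variable and the only idempotents are $\bot$ and $1$.
\end{corollary}

\begin{proof}
In an integral quantale, (Q) says that $u_1v_1\vee u_2v_2=1$ forces $u_i=v_i=1$ for some $i$, i.e.\ that $1$ is join-irreducible. Also, $u=uvu$ gives $u\leq uv\leq u$ and so $u=uu$. Hence (R) says that $\bot$ and $1$ are the only idempotents.

A completely distributive lattice is dually continuous, and along an ultrafilter $p$ it satisfies $\limsup_p v_i=\liminf_p v_i$, where $\liminf_p v_i=\bigvee_{S\in p}\bigwedge_{i\in S}v_i$. If the multiplication preserves codirected meets in each variable, then
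\[
(\liminf\nolimits_p u_i)(\liminf\nolimits_p v_i)\leq\liminf\nolimits_p u_iv_i\leq\limsup\nolimits_p u_iv_i\leq(\limsup\nolimits_p u_i)(\limsup\nolimits_p v_i),
\]
so it is continuous by (L1). The converse also follows from (L1). Now apply Theorem~\ref{t:main}.
\end{proof}

\begin{example}
The quantales $\{0,1\}$ and $([0,\infty],\geq,+)$ yield $\aleph_1$-ary varieties, which recovers \cite{Abb,AR} and \cite{AH26}. More generally, let $V$ be $[0,1]$ with a left-continuous t-norm $*$. Then $\KVop$ is a quasi-variety precisely when $*$ is continuous. It is a variety precisely when $*$ is continuous and has no idempotents besides $0$ and $1$. These are the continuous Archimedean t-norms, which up to isomorphism are the product and the {\L}ukasiewicz t-norm \cite{KMP}. So the minimum, whose compact $V$-spaces are the (not necessarily symmetric) ultrametric ones, gives an $\aleph_1$-ary quasi-variety which is not equivalent to any variety. The nilpotent minimum does not even give a quasi-variety.
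\end{example}

\begin{example}
Fix a continuous t-norm $*$. Probabilistic metric spaces are enriched in the quantale $\D$ of all $f\colon[0,\infty]\to[0,1]$ with $f(t)=\sup_{s<t}f(s)$, where $(fg)(t)=\sup_{r+s\leq t}f(r)*g(s)$. This quantale is commutative, integral and completely distributive, and its meets are given by $(\bigwedge f_j)(t)=\sup_{s<t}\inf_j f_j(s)$; see \cite[Section~2]{HR}. Its unit, which equals $1$ on $(0,\infty]$, is clearly join-irreducible.

Let $f$ be the meet of a codirected family $(f_j)$, and let $0\leq s<\infty$ and $\delta>0$. With $k$ ranging over the integers such that $0\leq k\delta\leq s$, we have
\[
\inf_j\,(f_jg)(s)\leq\inf_j\max_k f_j(k\delta+\delta)*g(s-k\delta)\leq\max_k f(k\delta+2\delta)*g(s-k\delta)\leq(fg)(s+2\delta).
\]
Thus the multiplication preserves codirected meets, and $\mathsf{KH}_\D^\op$ is a quasi-variety.

A non-trivial idempotent $c$ of $*$ gives a non-trivial idempotent of $\D$, namely the function equal to $c$ on $(0,\infty]$. Suppose instead that $*$ is Archimedean, and let $f\neq1$ be idempotent in $\D$. Pick $\varepsilon>0$ with $f(\varepsilon)<1$. If $t_1+\dots+t_n\leq t<\infty$, at most $t/\varepsilon$ summands exceed $\varepsilon$. So $f(t)=f^n(t)$ is bounded by arbitrarily high $*$-powers of $f(\varepsilon)$, and $f=\bot$. Therefore $\mathsf{KH}_\D^\op$ is a variety if and only if $*$ is Archimedean. The bound on the arities is $\aleph_1$: the step functions with rational data are meet-dense in $\D$, so $w(\D)=\aleph_0$ by Lemma~\ref{l:weight} below.
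\end{example}

We close this section with two basic properties of semicontinuous functions.

\begin{lemma}\label{l:usc}
Let $V$ be dually continuous, and let $f\colon X\to V$ be a function on a topological space. The following are equivalent: {\rm(i)} $f$ is u.s.c.; {\rm(ii)} the hypograph $\{(x,v)\mid v\leq f(x)\}$ is closed in $X\times V$; {\rm(iii)} $\{x\mid f(x)\prec u\}$ is open for each $u\in V$.
\end{lemma}

\begin{proof}
By \eqref{e:usc} and (L1), (i) implies (ii). By (L2), the set $\{x\mid f(x)\not\prec u\}$ is the projection to $X$ of the intersection of the hypograph with the closed set $X\times\{v\mid v\not\prec u\}$. Since $V$ is compact, (ii) implies (iii). If (iii) holds and $f(x)\prec u$, then $\bigvee f[U]\leq u$ for a neighbourhood $U$ of $x$. Taking the meet over all such $u$ gives (i).
\end{proof}

\begin{lemma}\label{l:operations}
Assume {\rm(C)}. Pointwise products of u.s.c.\ functions are u.s.c. If $K$ is compact and $f\colon X\times K\to V$ is u.s.c., then so is $x\mapsto\bigvee_{z\in K}f(x,z)$.
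\end{lemma}

\begin{proof}
We have $\bigvee(fg)[U]\leq(\bigvee f[U])(\bigvee g[U])$, and the right-hand side decreases to $f(x)g(x)$ as $U$ shrinks to $x$. For the second claim, let $\bigvee_z f(x,z)\prec u$. The open set on which $f\prec u$ contains $\{x\}\times K$, hence it contains $U\times K$ for a neighbourhood $U$ of $x$. So the join is at most $u$ throughout $U$, and we conclude by taking the meet over all such $u$.
\end{proof}

\section{Injective compact \texorpdfstring{$V$}{V}-spaces}\label{s:injectives}

The aim of this section is to identify the meaning of condition (C).

\begin{theorem}\label{t:injectives}
Every compact $V$-space embeds into an injective one if and only if $V$ satisfies {\rm(C)}.
\end{theorem}

We begin with necessity, so for the moment nothing is assumed about $V$. For $u,v\in V$, let $D(u,v)$ be the compact $V$-space on $\{0,1,2\}$ with
\[
a(0,1)=u,\qquad a(1,2)=v,\qquad a(0,2)=uv,
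\]
where $a$ is $1$ on the diagonal and $\bot$ on the remaining pairs. Let $D(u)$ be its subspace $\{0,1\}$.

\begin{lemma}\label{l:lifting}
Let $G$ be injective and let $p$ be an ultrafilter on $I$. Suppose that $g_i\to_p g$ in $G$, that $h\in G$, and that $(v_i)_{i\in I}$ satisfies $\limsup_p v_i\leq a(g,h)$. Then there are $h_i\in G$ such that $h_i\to_p h$ and $v_i\leq a(g_i,h_i)$ for all $i$.
\end{lemma}

\begin{proof}
On the space $\beta I$ of ultrafilters, set $\phi(q)=\limsup_q v_i$. The join of $\phi$ over the basic clopen set determined by $S\subseteq I$ is $\bigvee_{i\in S}v_i$, so $\phi$ is u.s.c. Make $X=\beta I\times\{0,1\}$ into a compact $V$-space by putting $a((q,0),(q,1))=\phi(q)$, with $a=1$ on the diagonal and $a=\bot$ elsewhere. On the closed subspace $(\beta I\times\{0\})\cup\{(p,1)\}$, the assignments $(q,0)\mapsto\lim_q g_i$ and $(p,1)\mapsto h$ define a morphism into $G$, because $\phi(p)\leq a(g,h)$. Extend it to $f\colon X\to G$ and take $h_i=f(i,1)$.
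\end{proof}

\begin{proposition}\label{p:necessity}
If every compact $V$-space embeds into an injective one, then $V$ satisfies {\rm(C)}.
\end{proposition}

\begin{proof}
Let $v\in V$. Embedding $D(v)$, we find an injective $G$ and $g,h\in G$ with $a(g,h)=v$. So $v$ is the meet of the elements $u=\bigvee a[U\times W]$, where $U$ and $W$ are neighbourhoods of $g$ and $h$. We claim that $v\prec u$ for each of them. Let $C$ be codirected with $\bigwedge C\leq v$, and let $p$ be an ultrafilter on $C$ containing all the sets $\{c'\in C\mid c'\leq c\}$, for $c\in C$. Then $\limsup_p c\leq v$. Lemma~\ref{l:lifting}, with the constant family $g$, gives $h_c\to_p h$ such that $c\leq a(g,h_c)$. For some $c$ we have $h_c\in W$, and then $c\leq u$. Hence $V$ is dually continuous.

Now let $u=\limsup_p u_i$, $v=\limsup_p v_i$ and $t=\limsup_p u_iv_i$. By (L1), continuity of the multiplication amounts to $t=uv$.

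Embed $D(u,v)$ into an injective object, and let $g,h,k$ be the images of $0,1,2$. By Lemma~\ref{l:lifting} there are $h_i\to_p h$ with $u_i\leq a(g,h_i)$. By the same lemma there are $k_i\to_p k$ with $v_i\leq a(h_i,k_i)$. Thus $u_iv_i\leq a(g,k_i)$, and \eqref{e:usc} gives $t\leq a(g,k)=uv$.

For the other inequality, take an injective $G$ and $g,k\in G$ with $a(g,k)=t$. By Lemma~\ref{l:lifting} there are $k_i\to_p k$ with $u_iv_i\leq a(g,k_i)$. The morphism $0\mapsto g$, $2\mapsto k_i$ extends from the subspace $\{0,2\}$ to $D(u_i,v_i)$. So there are $h_i\in G$ with $u_i\leq a(g,h_i)$ and $v_i\leq a(h_i,k_i)$. By compactness $h_i\to_p h$ for some $h$, and \eqref{e:usc} yields $uv\leq a(g,h)\,a(h,k)\leq t$.
\end{proof}

For the rest of the section we assume (C). Let $C(V,[0,1])$ be the set of continuous functions $V\to[0,1]$, with the pointwise order and the uniform metric. The monoid $V$ acts on it from the right by
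\[
(\phi\cdot m)(v)=\phi(mv).
\]
Fix a character $\chi$. As $(m,v)\mapsto\chi(mv)$ is continuous on the compact space $V\times V$, the formula
\[
\rho(u,v)=\sup_{m\in V}|\chi(mu)-\chi(mv)|
\]
defines a continuous pseudometric on $V$. It satisfies $\rho(mu,mv)\leq\rho(u,v)$. We set
\[
G_\chi=\{g\colon V\to[0,1]\mid g\text{ preserves all joins, and }|g(u)-g(v)|\leq\rho(u,v)\text{ for all }u,v\}.
\]
This set contains $\chi$. It is closed under the action of $V$, under pointwise suprema (including the empty one), and under the maps $g\mapsto\max(g-r,0)$ for $r\geq0$. It is equicontinuous and uniformly closed, hence a compact metric space by the Arzel\`a--Ascoli Theorem. For $g,h\in G_\chi$, put $a(g,h)=\bigvee\{m\mid g\cdot m\leq h\}$. Since $g$ preserves joins,
\begin{equation}\label{e:hom}
m\leq a(g,h)\iff g\cdot m\leq h.
\end{equation}

\begin{proposition}\label{p:extension}
For every character $\chi$, the pair $(G_\chi,a)$ is an injective compact $V$-space.
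\end{proposition}

\begin{proof}
By \eqref{e:hom}, the hypograph of $a$ is defined by the closed conditions $g(mv)\leq h(v)$, for $v\in V$. So $a$ is u.s.c.\ by Lemma~\ref{l:usc}. The remaining axioms follow from \eqref{e:hom}, $g\cdot1=g$ and $g\cdot(mn)=(g\cdot m)\cdot n$.

Define a retraction $\pi\colon C(V,[0,1])\to G_\chi$ by $\pi(\phi)=\sup\{g\in G_\chi\mid g\leq\phi\}$. If $\phi\leq\psi+r$ with $r\geq 0$, then $\max(\pi(\phi)-r,0)$ is an element of $G_\chi$ below $\psi$, whence $\pi(\phi)\leq\pi(\psi)+r$. Thus $\pi$ is continuous. Similarly, $\pi(\phi)\cdot m$ is an element of $G_\chi$ below $\phi\cdot m$, so
\begin{equation}\label{e:pi}
\phi\cdot m\leq\psi\quad\Longrightarrow\quad\pi(\phi)\cdot m\leq\pi(\psi).
\end{equation}

Let $A$ be a closed subspace of a compact $V$-space $X$, and let $f\colon A\to G_\chi$ be a morphism. Consider the pre-order on $X\times V$ given by
\[
(x,u)\sqsubseteq(y,v)\iff u\leq a(x,y)\,v.
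\]
It is closed by Lemmas~\ref{l:usc} and~\ref{l:operations}. The function $F(x,v)=f(x)(v)$ is continuous on $A\times V$. It is also monotone, since $(x,u)\sqsubseteq(y,v)$ and \eqref{e:hom} give
\[
f(x)(u)\leq f(x)(a(x,y)v)\leq f(y)(v).
\]
By Nachbin's extension theorem \cite[Chapter~I, Theorems 4 and~6]{Nachbin}, every continuous monotone $[0,1]$-valued function on a closed subset of a compact ordered space has a continuous monotone extension. The same then holds for closed pre-orders on compact Hausdorff spaces, by passing to the ordered quotient. So $F$ extends to a continuous monotone $\tilde F\colon X\times V\to[0,1]$.

Put $\phi_x=\tilde F(x,-)$. As $V$ is compact, $x\mapsto\phi_x$ is continuous for the uniform metric. From $(x,a(x,y)v)\sqsubseteq(y,v)$ we get $\phi_x\cdot a(x,y)\leq\phi_y$. By \eqref{e:pi} and \eqref{e:hom}, the map $x\mapsto\pi(\phi_x)$ is a morphism $X\to G_\chi$. It extends $f$ because $\pi$ fixes $G_\chi$.
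\end{proof}

\begin{remark}
For a metric space, $(X\times V,\sqsubseteq)$ is a variant of the familiar poset of formal balls; see e.g.\ \cite{EH}. For $V=\{0,1\}$ and the non-zero character with $\chi(1)=1$, the space $G_\chi$ is the ordered unit interval.
\end{remark}

The next proposition completes the proof of Theorem~\ref{t:injectives}.

\begin{proposition}\label{p:cogenerator}
Assume {\rm(C)}. There is an injective compact $V$-space $G$ such that $w(G)\leq w(V)$ and the canonical morphism $X\to G^{\hom(X,G)}$ is an embedding for every $X$. Moreover, $G$ has a point $o$ with $a(o,o)=\top$.
\end{proposition}

\begin{proof}
By (L3), the open sets $\{(u,v)\mid\chi(u)>\chi(v)\}$ cover the subspace $\{(u,v)\mid u\nleq v\}$ of $V\times V$. Choose a subcover indexed by a set $\Xi$ of at most $w(V)$ characters, and let $G=\prod_{\chi\in\Xi}G_\chi$. This object is injective, and $w(G)\leq w(V)$ because the factors are compact metrisable. For $o$ we take the family of zero functions.

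Let $x,y\in X$ and $\chi\in\Xi$. By \eqref{e:hom}, $z\mapsto\chi\cdot a(x,z)$ is a morphism from the subspace $\{x,y\}$ to $G_\chi$. Extend it to $X$, and let $f\colon X\to G$ be the product of these extensions. For $m=a(f(x),f(y))$ and $\chi\in\Xi$, we have $\chi\cdot(a(x,x)m)\leq\chi\cdot a(x,y)$. Evaluating at $1$,
\[
\chi(m)\leq\chi(a(x,x)m)\leq\chi(a(x,y)).
\]
By the choice of $\Xi$, it follows that $m\leq a(x,y)$. Hence the canonical morphism is an embedding.
\end{proof}

\section{Regular monomorphisms and equivalence co-relations}\label{s:corelations}

In this section we assume (C). We first describe pushouts of embeddings, extending the formulas of \cite{AR,AH25}.

Suppose that $(X,a)$ satisfies all the axioms of a compact $V$-space except possibly separation. The relation defined by $1\leq a(x,y)\wedge a(y,x)$ is a closed equivalence relation, so the quotient is compact Hausdorff. The function $a$ descends to the quotient. It is u.s.c.\ there, since its hypograph is a continuous image of the compact hypograph of $a$. We call the resulting compact $V$-space the \emph{separated quotient} of $X$.

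\begin{lemma}\label{l:pushout}
Let $j_0\colon A\to X_0$ and $j_1\colon A\to X_1$ be embeddings. They have a pushout $P$. Its coprojections $\iota_i\colon X_i\to P$ are jointly surjective embeddings and, for $\{i,k\}=\{0,1\}$,
\begin{equation}\label{e:pushout}
a(\iota_i(x),\iota_k(y))=\bigvee_{z\in A}a(x,j_i(z))\,a(j_k(z),y).
\end{equation}
\end{lemma}

\begin{proof}
On the disjoint union of $X_0$ and $X_1$, keep the given structure on each summand and use the right-hand side of \eqref{e:pushout} for mixed pairs. This function is u.s.c.\ by Lemma~\ref{l:operations}. The transitivity law is immediate unless the middle point is the only one in its summand. In that case, for $x,x'\in X_i$, $y\in X_k$ and $z,z'\in A$,
\[
a(x,j_i(z))\,a(j_k(z),y)\,a(y,j_k(z'))\,a(j_i(z'),x')\leq a(x,j_i(z))\,a(z,z')\,a(j_i(z'),x')\leq a(x,x').
\]
Let $P$ be the separated quotient. It identifies $j_0(z)$ with $j_1(z)$. Any two morphisms $X_i\to Y$ that agree on $A$ respect the structure on mixed pairs, by transitivity in $Y$. Since $Y$ is separated, they induce a unique morphism $P\to Y$.
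\end{proof}

\begin{proposition}\label{p:regular}
All embeddings in $\KV$ are regular monomorphisms if and only if $V$ satisfies {\rm(Q)}.
\end{proposition}

\begin{proof}
The inclusion of a closed subspace $A\subseteq X$ is regular exactly when it is the equaliser of its cokernel pair. By Lemma~\ref{l:pushout}, this equaliser is
\[
A^\sharp=\Big\{x\in X\ \Big|\ 1\leq\bigvee_{z\in A}a(x,z)\,a(z,x)\Big\}.
\]

Suppose that $A^\sharp=A$ always holds, and let $e,u_i,v_i$ be as in (Q). On $\{x,z_1,z_2\}$ define
\[
a(x,x)=e,\qquad a(x,z_i)=u_i,\qquad a(z_i,x)=v_i,\qquad a(z_i,z_k)=v_iu_k\vee\delta_{ik},
\]
where $\delta_{ik}$ is $1$ if $i=k$ and $\bot$ otherwise. Transitivity follows from $u_iv_i\leq e$, $eu_i\leq u_i$ and $v_ie\leq v_i$, which also give $ee\leq e$. Let $A$ be the image of $\{z_1,z_2\}$ in the separated quotient. The class of $x$ lies in $A^\sharp=A$, so $1\leq u_i\wedge v_i$ for some $i$.

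Conversely, assume (Q) and let $x\notin A$. Put $e=a(x,x)$ and
\[
M=\{m\in V\mid m\leq e,\ em\leq m,\ me\leq m\}.
\]
The set $M$ is closed under joins, and $e$ is its only element above $1$. If $m_1,m_2\in M$ and $m_1\vee m_2=e$, then (Q) with $u_i=m_i$ and $v_i=e$ shows that some $m_i$ equals $e$. So $M\setminus\{e\}$ is closed under finite joins.

The function $f(z)=a(x,z)\,a(z,x)$ on $A$ is u.s.c.\ and takes values in $M$. If $f(z)=e$, then (Q) with $u_1=a(x,z)$, $v_1=a(z,x)$ and $u_2=v_2=\bot$ gives $x=z$, which is impossible. Hence each $z\in A$ has a neighbourhood $U$ in $A$ with $\bigvee f[U]\in M\setminus\{e\}$. Finitely many of these cover $A$. Therefore $\bigvee f[A]\in M\setminus\{e\}$, and $x\notin A^\sharp$.
\end{proof}

\begin{lemma}\label{l:R}
The following statements hold.
\begin{enumerate}
\item If $V$ satisfies {\rm(R)}, $mm\leq m$ and $1\nleq m$, then the powers $m^n$ converge to $\bot$.
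\item $V$ satisfies {\rm(R)} if and only if it satisfies {\rm(Q)} and every idempotent other than $\bot$ is above $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sequence $(m^n)_{n\geq1}$ decreases, so it converges to its meet $b$. By continuity, $bb=\lim m^{2n}=b$. As $b=bbb$ and $1\nleq b$, condition (R) gives $b=\bot$.

(2) Assume (R). The claim about idempotents is clear. Let $e,u_i,v_i$ be as in (Q), and put $m_i=u_iv_i$. Then $m_i\leq e$, $em_i\leq m_i$ and $m_ie\leq m_i$. Hence $m_im_i\leq m_i$ and $ee=e$. A word of length $2n$ in $m_1,m_2$ contains some $m_i$ at least $n$ times, and is then below $m_i^n$. So
\[
e=(m_1\vee m_2)^{2n}\leq m_1^n\vee m_2^n\qquad\text{for all }n\geq 1.
\]
Since $e\neq\bot$, item (1) and (L1) show that $1\leq m_i$ for some $i$, and then $m_i=e$. Thus $u_iv_iu_i=eu_i=u_i$ and $v_iu_iv_i=v_ie=v_i$. Neither $u_i$ nor $v_i$ is $\bot$, so (R) gives $1\leq u_i\wedge v_i$.

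For the converse, let $u=uvu\neq\bot$. The idempotent $e=uv$ is not $\bot$, so $1\leq e$. Applying (Q) with $u_1=u$, $v_1=ve$ and $u_2=v_2=\bot$, we get $1\leq u$.
\end{proof}

We turn to equivalence relations in $\KVop$. Following \cite{AR}, we view them in $\KV$ and call them \emph{equivalence co-relations}. An equivalence co-relation on $X$ is a jointly epic pair $q_0,q_1\colon X\to S$ with the following properties.
\begin{description}
\item[co-reflexivity] There is $d\colon S\to X$ with $dq_0=dq_1=\mathrm{id}_X$.
\item[co-symmetry] There is $s\colon S\to S$ with $sq_0=q_1$ and $sq_1=q_0$.
\item[co-transitivity] If $\iota_0,\iota_1\colon S\to P$ form the pushout with $\iota_0q_1=\iota_1q_0$, there is $t\colon S\to P$ with $tq_0=\iota_0q_0$ and $tq_1=\iota_1q_1$.
\end{description}
It is \emph{effective} if it is the cokernel pair of its equaliser. As in \cite{AR,AH25}, effectiveness becomes a property of an idempotent relation on $X$.

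\begin{lemma}\label{l:corelation}
Assume {\rm(Q)}. Given an equivalence co-relation $q_0,q_1\colon X\to S$, put
\[
b(x,y)=a(q_0(x),q_1(y))\qquad\text{and}\qquad Z=\{z\in X\mid1\leq b(z,z)\}.
\]
The function $b$ is u.s.c.\ and satisfies
\begin{equation}\label{e:idempotent}
b(x,y)\leq a(x,y),\qquad b(x,y)=\bigvee_{z\in X}b(x,z)\,b(z,y).
\end{equation}
The co-relation is effective provided that, for all $x,y\in X$,
\begin{equation}\label{e:effective}
b(x,y)\leq\bigvee_{z\in Z}a(x,z)\,a(z,y).
\end{equation}
\end{lemma}

\begin{proof}
Upper semicontinuity is clear. By co-reflexivity, $q_0$ and $q_1$ are embeddings and $b\leq a$. Hence
\[
b(x,z)\,b(z,y)\leq a(q_0(x),q_1(z))\,a(q_1(z),q_1(y))\leq b(x,y).
\]
By co-transitivity and Lemma~\ref{l:pushout},
\[
b(x,y)\leq a(\iota_0q_0(x),\iota_1q_1(y))=\bigvee_{z\in X}b(x,z)\,b(z,y).
\]
This proves \eqref{e:idempotent}. By co-symmetry, $a(q_1(x),q_0(y))=b(x,y)$, so $Z$ is the equaliser of $q_0$ and $q_1$.

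The inclusion of $q_0[X]\cup q_1[X]$ in $S$ is an epimorphism, and it is a regular monomorphism by Proposition~\ref{p:regular}. Thus $q_0$ and $q_1$ are jointly surjective. So the comparison morphism from the cokernel pair of $Z\subseteq X$ to $S$ is surjective. By Lemma~\ref{l:pushout}, inequality \eqref{e:effective} says that it is an embedding, and hence an isomorphism.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We first settle the question of effectiveness. The ordered and metric cases of the next proposition are the main results of \cite{AR} and \cite{AH25}, respectively.

\begin{proposition}\label{p:effective}
Assume {\rm(C)} and {\rm(Q)}. All equivalence co-relations in $\KV$ are effective if and only if $V$ satisfies {\rm(R)}.
\end{proposition}

\begin{proof}
Suppose that all equivalence co-relations are effective, and let $c$ be an idempotent with $1\nleq c$. By Lemma~\ref{l:R}(2), it is enough to show that $c=\bot$. Put $e=1\vee c$. Let $X$ be a single point with structure $e$, and let $S=\{0,1\}$ with $a(0,0)=a(1,1)=e$ and $a(0,1)=a(1,0)=c$. The two points of $S$ give morphisms $q_0,q_1\colon X\to S$ which are jointly surjective, co-reflexive and co-symmetric. They are co-transitive by Lemma~\ref{l:pushout}, because $cc=c$. Their equaliser is empty, so effectiveness and Lemma~\ref{l:pushout} force $c=\bot$.

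Conversely, assume (R), and let $b$ and $Z$ be as in Lemma~\ref{l:corelation}. Fix $x,y\in X$ and $u\in V$ such that
\[
\bigvee_{z\in Z}a(x,z)\,a(z,y)\prec u.
\]
To establish \eqref{e:effective}, it suffices to prove that $b(x,y)\leq u$. Note that $\bot\prec u$, and that
\[
U=\{z\in X\mid a(x,z)\,a(z,y)\prec u\}
\]
is an open set containing $Z$, by Lemmas~\ref{l:usc} and~\ref{l:operations}.

Let $z\notin U$ and $m=b(z,z)$. Then $mm\leq m$ and $1\nleq m$. By Lemma~\ref{l:R}(1), the elements $\top m^n\top$ converge to $\bot$, so $\top m^n\top\prec u$ for some $n\geq1$. As the open neighbourhood $W$ of $z$ shrinks, $\bigvee b[W\times W]$ decreases to $m$. By continuity of the multiplication, $\top(\bigvee b[W\times W])^n\top\leq u$ for some $W$. Since $X\setminus U$ is compact, we obtain open sets $W_1,\dots,W_r$ covering it, and integers $n_1,\dots,n_r\geq1$, such that
\[
\top m_j^{n_j}\top\leq u,\qquad\text{where }m_j=\bigvee b[W_j\times W_j].
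\]

Let $N=1+n_1+\dots+n_r$. By \eqref{e:idempotent}, $b(x,y)$ is the join of the products
\[
b(x,z_1)\,b(z_1,z_2)\cdots b(z_N,y)\qquad(z_1,\dots,z_N\in X).
\]
If some $z_l$ lies in $U$, the product is at most $b(x,z_l)\,b(z_l,y)\leq a(x,z_l)\,a(z_l,y)\leq u$. Otherwise, by the pigeonhole principle, some $W_j$ contains $z_l$ for $n_j+1$ values of $l$. By \eqref{e:idempotent}, the part of the product between two such indices is at most $m_j$. So the whole product is at most $\top m_j^{n_j}\top\leq u$. In either case the product is below $u$, and therefore $b(x,y)\leq u$.
\end{proof}

One more observation is needed, since regular monomorphisms and embeddings differ in general. It holds for every quantale.

\begin{lemma}\label{l:reginj}
Every regular injective object of $\KV$ is injective.
\end{lemma}

\begin{proof}
Let $G$ be regular injective, $A\subseteq X$ a closed subspace, and $f\colon A\to G$ a morphism. Let $T=\{0,1,2\}$, with $a(i,k)=\top$ if $i\leq k$ and $a(i,k)=\bot$ otherwise. Consider the closed subspaces
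\[
A'=A\times\{0,2\}\qquad\text{and}\qquad X'=A'\cup(X\times\{1\})
\]
of $X\times T$. The inclusion $A'\to X'$ is the equaliser of the projection $X'\to T$ and its composite with the endomorphism of $T$ sending $0,1,2$ to $0,0,2$. Hence the morphism $(x,i)\mapsto f(x)$ extends from $A'$ to some $f'\colon X'\to G$. The map $g=f'(-,1)$ is a morphism $X\to G$. For $x\in A$,
\[
1\leq a(f'(x,0),f'(x,1))\wedge a(f'(x,1),f'(x,2))=a(f(x),g(x))\wedge a(g(x),f(x)),
\]
so $g(x)=f(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(1) Suppose that $\KVop$ is equivalent to a quasi-variety. By Theorem~\ref{t:classical}(1), $\KV$ has a regular injective regular cogenerator $G$, which is injective by Lemma~\ref{l:reginj}. Every object embeds into a power of $G$, so (C) holds by Theorem~\ref{t:injectives}. Let $j\colon A\to X$ be an embedding. A regular monomorphism $A\to G^I$ factors through $j$, by injectivity. In the quasi-variety, this means that a surjective homomorphism is a composite whose last factor corresponds to $j$. That factor is then surjective, so $j$ is a regular monomorphism. By Proposition~\ref{p:regular}, (Q) holds.

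Conversely, assume (C) and (Q). By Proposition~\ref{p:regular}, the regular monomorphisms are the embeddings. So the object $G$ of Proposition~\ref{p:cogenerator} is a regular injective regular cogenerator. Monomorphisms in $\KV$ are injective maps, as one sees by testing against the point with structure $1$. Hence $\KV$ is well-powered. Being complete and having a cogenerator, it is cocomplete by the Special Adjoint Functor Theorem.

Let $B\to P$ be the pushout of an embedding $A\to X$ along a morphism $A\to B$. Embed $B$ into an injective object $H$, and extend the composite $A\to H$ to $X$. Then the embedding $B\to H$ factors through $B\to P$, which is therefore an embedding. So regular monomorphisms are stable under pushouts, and Theorem~\ref{t:classical}(2) applies to $\KVop$.

(2) If $\KVop$ is equivalent to a variety, then (C) and (Q) hold by (1), and (R) holds by Proposition~\ref{p:effective}. Conversely, (C) and (R) imply (Q) by Lemma~\ref{l:R}(2). We conclude by the proof of (1), Proposition~\ref{p:effective} and Theorem~\ref{t:classical}(2).
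\end{proof}

\section{Epilogue: sharp bounds on the arities}\label{s:epilogue}

It remains to see how large the arities have to be. We need a standard estimate (cf.\ \cite[Section~III-4]{GHK}), whose short proof we include.

\begin{lemma}\label{l:weight}
Let $V$ be dually continuous. If every element of $V$ is a meet of elements of $B\subseteq V$, then $w(V)\leq\max(|B|,\aleph_0)$.
\end{lemma}

\begin{proof}
We may assume that $B$ is closed under finite meets. Let $u\nleq v$. By (L2), there are $s,t$ with $v\prec s\prec t$ and $u\nleq t$. The elements of $B$ above $s$ form a codirected set with meet $s$, so $s\leq b\leq t$ for some $b\in B$. The open sets $\{z\mid z\prec b\}$ and $\{z\mid z\nleq b\}$ are disjoint, and contain $v$ and $u$ respectively. Hence the sets of these two forms, for $b\in B$, generate a Hausdorff topology coarser than the compact topology of $V$. The two topologies must coincide.
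\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:arity}]
By Theorem~\ref{t:main}, $V$ satisfies (C). Suppose that $\lambda>w(V)$, and let $G$ be as in Proposition~\ref{p:cogenerator}. The points of $G$ are separated by at most $w(V)$ continuous real functions. By the Stone--Weierstrass Theorem, a continuous real function on $G^I$ depends on countably many coordinates. So each morphism $f\colon G^I\to G$ depends only on a set $J$ of at most $w(V)$ coordinates. The induced map $G^J\to G$ is a morphism, being the composite of $f$ with the morphism $G^J\to G^I$ that fills the other coordinates with $o$. The last part of Theorem~\ref{t:classical}(2) now applies.

Conversely, suppose that $\KVop$ is equivalent to a $\lambda$-ary quasi-variety, and let $G$ correspond to the free algebra on one generator. Then $G$ is injective by Lemma~\ref{l:reginj}, and every object embeds into a power of $G$. Since $\lambda$ is regular, a term involves fewer than $\lambda$ variables. So every morphism $G^I\to G$ depends on fewer than $\lambda$ coordinates.

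For a compact Hausdorff space $K$, let $\Delta K$ be $K$ with the structure equal to $1$ on the diagonal and to $\bot$ elsewhere. Every continuous map from $K$ to a compact $V$-space is a morphism from $\Delta K$. It follows that the underlying space of $G$ is injective among compact Hausdorff spaces, and hence is a retract of a cube. In particular, $G$ is connected, and there is a continuous surjection $r\colon 2^I\to G$ for some infinite set $I$. Choose an embedding $\Delta2\to G^N$. Its existence shows that $G$ has at least two points; being connected and Hausdorff, $G$ is infinite.

We get an embedding of $\Delta(2^I)=(\Delta2)^I$ into $G^{N\times I}$, along which $r$ extends. Thus $r$ depends only on a set $J\subseteq I$ of coordinates with $|J|<\lambda$, and $G$ is a continuous image of $2^J$. Therefore $J$ is infinite and $w(G)\leq|J|<\lambda$.

Finally, fix a base of $G$ of size at most $w(G)$, and let $B$ consist of the elements $\bigvee a[U\times W]$ with $U,W$ in this base. By upper semicontinuity, each value $a(g,h)$, for $g,h\in G$, is a meet of elements of $B$. Each $v\in V$ is a meet of such values, because $D(v)$ embeds into a power of $G$. By Lemma~\ref{l:weight}, $w(V)\leq w(G)<\lambda$.
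\end{proof}

Since $w(V)$ is infinite by definition, we obtain the following extension of the negative results in \cite{AR,AH26}.

\begin{corollary}
For no quantale $V$ is $\KVop$ equivalent to an SP-class of finitary algebras. It is equivalent to an $\aleph_1$-ary variety if and only if $V$ satisfies {\rm(C)} and {\rm(R)} and is metrisable.\qed
\end{corollary}

\begin{example}
Let $\kappa$ be an infinite cardinal. Form $V$ by adjoining a new top element $1$ to the power set of $\kappa$. Take $1$ as the unit, and let the product of any two subsets be empty. As a space, $V$ is the cube $2^\kappa$ together with an isolated point, so $w(V)=\kappa$. Conditions (C) and (R) clearly hold. Hence $\KVop$ is equivalent to a variety with operations of arity at most $\kappa$, but not to a $\lambda$-ary quasi-variety for any regular $\lambda\leq\kappa$. Every infinite successor cardinal is thus the sharp bound for some commutative integral quantale.
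\end{example}

\end{document}
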